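\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcz}{\mathcal{Z}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\cip}{\xrightarrow{P}}
\newcommand{\tes}{\hat{\theta}_{n}}
\newcommand{\sumj}{\sum_{j=1}^{n}}
\newcommand{\vq}{\mathrm{VQBIC}_{n}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
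\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diag}{diag}

\title{Schwarz type model comparison for singular LAQ models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bayesian model comparison, degenerate information, Gaussian quasi-likelihood, multi-scaling, non-ergodic statistics, real log canonical threshold.}

\begin{document}
\maketitle

\begin{abstract}
We expand the marginal quasi-log likelihood, with an $o_p(1)$ remainder, for models whose information may be degenerate, random and of multi-scaling type at the same time. The optimal parameters may form a random set which meets the boundary of the parameter space. The expansion of Eguchi and Masuda for locally asymptotically quadratic (LAQ) models is a special case. We verify the assumptions for ergodic diffusions and for volatility regression with coefficients analytic in the parameter, using no identifiability or non-degeneracy condition. The coefficients of $\log n$ and $\log\log n$ can be random, and the former can depend nonlinearly on the sampling design. We also give a statistic with $O_p(1)$ error which needs no knowledge of these coefficients, and prove model-selection consistency.
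\end{abstract}

\section{Introduction}

This paper studies the marginal quasi-likelihood
\[
f_n=\int_\Theta \exp\{\HH_n(\theta)\}\,\Pi(d\theta)
\]
of a model for dependent data when the information matrix may be singular. Here $\HH_n$ is a quasi-log likelihood and $\Pi(d\theta)=\pi(\theta)d\theta$ is a prior on $\Theta\subset\R^p$. Schwarz's criterion \cite{Sch78} approximates $-2\log f_n$ for regular i.i.d.\ models. Eguchi and Masuda \cite[Theorem 3.7]{EM18} extended it to LAQ models by proving
\begin{equation}\label{EM}
\log f_n=\HH_n(\theta_0)+\log\det A_n+\log\pi(\theta_0)+\frac p2\log2\pi-\frac12\log\det\Gamma_0+\frac12\Delta_n'\Gamma_0^{-1}\Delta_n+o_p(1).
\end{equation}
The rate matrix $A_n$ may contain several rates, $\Delta_n$ is the normalized score, and the information $\Gamma_0$ may be random. Their quasi-BIC (QBIC) has since been adapted to L\'evy driven equations \cite{EU21}, structural equation models \cite{KU24,KU26} and robust volatility estimation \cite{EM26}. These works remain in the regular setting, with one interior optimal value $\theta_0$ and a positive definite $\Gamma_0$. This excludes over-fitted models with products of parameters. In non-ergodic models it also excludes every sample path which fails to excite some parameter. Estimators, though not $f_n$, have been studied under such non-standard conditions in \cite{YY22}.

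For i.i.d.\ data the singular case is the subject of Watanabe's theory \cite{Wat01,Wat09}. The penalty $(p/2)\log n$ is replaced by $\lambda\log n-(m-1)\log\log n$, where the constants $\lambda$ and $m$ are the real log canonical threshold of the Kullback--Leibler function and its multiplicity; see also \cite{Lin17,DP17,Wat13}. Elliott et al.\ \cite{Ell26} recently treated independent, non-identically distributed data, and the extension beyond i.i.d.\ sampling is described as an open direction in \cite{STT26}. In these results there is one rate, and the limit function is deterministic.

We prove one expansion which covers the regular multi-scaling case and the singular case (Theorem \ref{main}). It keeps the $o_p(1)$ accuracy of \eqref{EM} and contains \eqref{EM}. Two of its features appear in neither of the theories above.
\begin{itemize}
\item The singularity may depend on the sample path. Then $\lambda$ and $m$ are random variables.
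\item Several rates may act on the same singular parameter. Then $\lambda$ is obtained from linear programs, and it need not be linear in the logarithms of the rates.
\end{itemize}
Theorem \ref{suff} reduces the assumptions to two estimates in the supremum norm and to qualitative conditions on each sample path. With it we remove the identifiability and non-degeneracy conditions from both diffusion applications of \cite{EM18}, for coefficients which are analytic in the parameter. To our knowledge these are the first expansions of $f_n$ for singular diffusion models.

Several ideas are borrowed. Resolving the singularities and dividing the fluctuation term by a monomial is Watanabe's method. The split into a local approximation and a tail condition follows \cite{EM18}, and the moment estimates for diffusions are standard \cite{Kes97,UY13}. Polyhedral descriptions of monomial integrals and of thresholds of several functions are classical \cite{AGV88,LM11}. What we add is a limit theorem for the rescaled prior under several rates, and a pathwise use of the division step, which requires neither independence nor a measurable choice of resolution.

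\medskip

Section \ref{s2} fixes the setup, and Section \ref{s3} states the expansion and the criterion. Section \ref{s4} treats the Gaussian quasi-likelihood and Section \ref{s5} model selection. Section \ref{s6} computes three examples. The proofs are collected in Section \ref{s7}. Numbered references to \cite{EM18} are to its arXiv version of June 2016.

\section{Preliminaries}\label{s2}

\subsection{Basic model setup}

Let $(\Omega,\mcf,\pr)$ be a complete probability space. The parameter space $\Theta\subset\R^p$ is compact and convex, has non-empty interior, and is defined by finitely many polynomial inequalities. The prior density $\pi$ is continuous and positive on $\Theta$. The random function $\HH_n$ is jointly measurable and bounded above in $\theta$. When it is continuous, $\tes$ denotes a maximizer.

Fix $\delta>0$ and put $U=U_\delta=\{z\in\mathbb C^p:\mathrm{dist}(z,\Theta)<\delta\}$. Let $\mca$ be the space of continuous functions on $\bar U$ which are holomorphic in $U$ and real at real points, with the supremum norm $\|\cdot\|$. For tuples of functions, $\|\cdot\|$ is the largest of the norms. For a function $w\ge0$ on $\Theta$ we write
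\[
f\prec w\quad\text{if}\quad |f|\le Cw\ \text{ on }\Theta\ \text{ for some }C<\infty .
\]
This constant may depend on $f$, and hence on $n$ and $\omega$, in any way. The symbol $\asymp$ means that a ratio is bounded above and below by positive constants, which may depend on $\omega$. A statement holds \emph{on an event} if it holds under the conditional probability given that event.

\subsection{Rates and volumes}

In a regular model the distance from the optimal value is measured by $|A_n^{-1}(\theta-\theta_0)|^2$. We replace it by
\[
\rho_n(\theta)=\sum_{k=1}^K r_{k,n}\kappa_k(\theta).
\]
Here $\kappa_1,\dots,\kappa_K$ are random elements of $\mca$, non-negative on $\Theta$, and $r_{k,n}\to\infty$ are deterministic. We only consider $n\ge3$ for which all $r_{k,n}\ge3$. Put
\[
\Theta^*=\{\theta\in\Theta:\kappa_1(\theta)=\dots=\kappa_K(\theta)=0\},\qquad \Omega^*=\{\Theta^*\neq\emptyset\}.
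\]

\begin{ass}\label{Arate}
One of the following holds.
\begin{itemize}
\item[(P)] Power rates: $r_{k,n}=c_kn^{\tau_k}$ with constants $c_k,\tau_k>0$.
\item[(G)] Graded parameter: $\Theta=\Theta_1\times\dots\times\Theta_K$, each factor is of the above type, and $\kappa_k$ depends only on $\theta_k\in\Theta_k$. The rates are arbitrary.
\end{itemize}
\end{ass}

This assumption is in force throughout.

\begin{thm}\label{volume}
On $\Omega^*$ we have $\Pi(\rho_n\le1)\asymp v_n$, where
\[
v_n=n^{-\lambda}(\log n)^{m-1}\quad\text{under {\rm(P)}},\qquad
v_n=\prod_{k=1}^Kr_{k,n}^{-\lambda_k}(\log r_{k,n})^{m_k-1}\quad\text{under {\rm(G)}}.
\]
Here $\lambda,\lambda_k\ge0$ and $m,m_k\in\{1,\dots,p\}$ are random variables. Under {\rm(G)} they are determined by $\vol\{\theta_k:r\kappa_k\le1\}\asymp r^{-\lambda_k}(\log r)^{m_k-1}$ as $r\to\infty$. Under {\rm(P)}, $\lambda$ is a continuous, non-decreasing, positively homogeneous and piecewise linear function of $(\tau_1,\dots,\tau_K)$.
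\end{thm}

For $K=1$, and hence under (G), this is classical \cite{Wat09,Lin17}. Under (P), the exponents are given by \eqref{lambda} below.

\section{Quasi-Bayesian information criterion}\label{s3}

\subsection{Stochastic expansion}

Let $\mce=\{\xi\in\mca^K:\xi_k\prec\sqrt{\kappa_k}\text{ for all }k\}$. This space depends on $\omega$.

\begin{ass}\label{Alaq}
There are random variables $\HH_n^\circ$, and random elements $\xi_{k,n}$ and $G_{kl}=G_{lk}$ of $\mca$, with the following properties.
\begin{itemize}
\item[(i)] $\xi_n=(\xi_{1,n},\dots,\xi_{K,n})\in\mce$ a.s., and $\|\xi_n\|=O_p(1)$.
\item[(ii)] For an a.s.\ positive random variable $c$, and for all $s\in\R^K$ and $\theta\in\Theta$,
\[
c\sum_ks_k^2\kappa_k(\theta)\le\sum_{k,l}s_ks_lG_{kl}(\theta)\le c^{-1}\sum_ks_k^2\kappa_k(\theta).
\]
\item[(iii)] For each $M>0$, $\sup_{\rho_n(\theta)\le M}|\HH_n(\theta)-\HH_n^\circ-q_n(\theta;\xi_n)|\cip0$, where
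\[
q_n(\theta;\xi)=\sum_k\sqrt{r_{k,n}}\,\xi_k(\theta)-\frac12\sum_{k,l}\sqrt{r_{k,n}r_{l,n}}\,G_{kl}(\theta).
\]
\end{itemize}
\end{ass}

\begin{ass}\label{Atail}
For each $\ep>0$,
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\pr\bigg(\Omega^*\cap\bigg\{\int_{\rho_n>M}e^{\HH_n-\HH_n^\circ}d\Pi>\ep v_n\bigg\}\bigg)=0 .
\]
\end{ass}

Only the approximating field $q_n$ is required to be analytic. No smoothness is imposed on $\HH_n$, and no convergence in law on $\xi_n$.

A Hessian determinant is of no use when it vanishes. In its place we use the prior mass of level sets, and define the \emph{volume QBIC}
\[
\vq=-2\sup_{\ell\in\R}\big\{\ell+\log\Pi(\HH_n\ge\ell)\big\}.
\]

\begin{thm}\label{main}
Under Assumptions \ref{Alaq} and \ref{Atail} the following hold on $\Omega^*$.
\begin{itemize}
\item[(i)] Almost surely, the limit
\[
\Phi(\xi)=\lim_{n\to\infty}\frac1{v_n}\int_\Theta e^{q_n(\theta;\xi)}\,\Pi(d\theta)\in(0,\infty)
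\]
exists uniformly on bounded subsets of $\mce$, and $\log\Phi$ is bounded on these sets.
\item[(ii)] We have $\log\Phi(\xi_n)=O_p(1)$ and
\begin{equation}\label{expansion}
\log f_n=\HH_n^\circ+\log v_n+\log\Phi(\xi_n)+o_p(1).
\end{equation}
\item[(iii)] We have $0\le\vq+2\log f_n=O_p(1)$.
\end{itemize}
\end{thm}

An integral formula for $\Phi$ is given in \eqref{Phi}.

\begin{rem}[The regular case]
Suppose that Assumptions 3.1--3.3 of \cite{EM18} hold, with $A_n=\diag(a_{k,n}I_{p_k})$ and prior densities $\pi_n$. Suppose also that $\liminf_n\pi_n(\theta_0)>0$, which is used implicitly in the proof given there. By their tail condition, we may restrict the integral to a product of small closed balls around the $\theta_{k,0}$. Take $\Pi$ uniform on this set, absorb $\log(\pi_n/\pi)$ into $\HH_n$, and let $\HH_n^\circ$ be the resulting value at $\theta_0$. With $y_k=\theta_k-\theta_{k,0}$, put
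\[
r_{k,n}=a_{k,n}^{-2},\qquad\kappa_k=y_k'y_k,\qquad\xi_{k,n}=\Delta_{k,n}'y_k,\qquad G_{kl}=y_k'\Gamma_{0,kl}y_l .
\]
Then (G) holds. At $\theta=\theta_0+A_nu$ we have $\rho_n=|u|^2$ and $q_n=\Delta_n'u-u'\Gamma_0u/2$. Hence Assumption \ref{Alaq} follows from their LAQ approximation and prior condition, and Assumption \ref{Atail} from their tail condition. Moreover $v_n=\det A_n$, and $\Phi$ is a Gaussian integral. So \eqref{expansion} becomes \eqref{EM}, with $\pi_n$ in place of $\pi$. The version at $\tes$ in \cite[Theorem 3.7(ii)]{EM18} is derived there from \eqref{EM} by Taylor's formula.
\end{rem}

\begin{rem}
Level-set masses are familiar from nested sampling \cite{Ski06}, and $\vq$ has the form of a two-part code length \cite{Ris78}. The point of (iii) is the error bound, and we claim no computational advantage. For comparison, in singular i.i.d.\ models WBIC \cite{Wat13} has an error of order $\sqrt{\log n}$ in general, while the criterion of \cite{DP17} needs the values of $\lambda$ and $m$. The statistic $\vq$ uses neither these values nor the rates.
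\end{rem}

\subsection{Sufficient conditions}

The next result needs no separate large deviation estimate.

\begin{thm}\label{suff}
Suppose that
\begin{equation}\label{decomp}
\HH_n(\theta)-\HH_n^\circ=\sum_{k=1}^K\Big\{\sqrt{r_{k,n}}\,\xi_{k,n}(\theta)-\frac12r_{k,n}G_{k,n}(\theta)\Big\},\qquad\theta\in\Theta,
\end{equation}
where $\xi_n$ satisfies Assumption \ref{Alaq}{\rm(i)}. Suppose that $G_{k,n}$ and $G_k$ are random elements of $\mca$ with
\[
G_{k,n}\prec\kappa_k\ \text{ and }\ G_k\asymp\kappa_k\text{ on }\Theta\quad\text{a.s.},\qquad\|G_{k,n}-G_k\|\cip0 .
\]
Then:
\begin{itemize}
\item[(i)] Assumptions \ref{Alaq} and \ref{Atail} hold with $(G_{kl})=\diag(G_1,\dots,G_K)$.
\item[(ii)] On $\Omega^*$ we have $\HH_n(\tes)=\HH_n^\circ+O_p(1)$, and hence
\begin{equation}\label{schwarz}
-2\log f_n=-2\HH_n(\tes)-2\log v_n+O_p(1).
\end{equation}
\item[(iii)] On $\Omega\setminus\Omega^*$ we have $\{\HH_n(\tes)-\HH_n^\circ\}/s_n\cip-\infty$ whenever $0<s_n=o(\min_kr_{k,n})$.
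\end{itemize}
\end{thm}

\begin{rem}
In the singular case, the $o_p(1)$ expansion \eqref{expansion} involves unknown quantities, as \eqref{EM} does. For the statistic $\vq$ and for \eqref{schwarz} we prove only $O_p(1)$ accuracy, which is that of the QBIC in regular models. We do not extend the $L^1$ convergence of \cite[Theorem 3.15]{EM18}.
\end{rem}

\section{Gaussian quasi-likelihood}\label{s4}

Write $t_j=jh$ with $h=h_n$, $\Delta_jX=X_{t_j}-X_{t_{j-1}}$, $x^{\otimes2}=xx'$ and $A[B]=\tr(AB')$. The subscript $j-1$ means evaluation at $X_{t_{j-1}}$, or at time $t_{j-1}$, and $|\cdot|$ is the Euclidean norm of a real vector or matrix. A \emph{coefficient} is a continuous vector- or matrix-valued function of $(x,z)$, $z\in\bar U$, whose entries belong to $\mca$ for each $x$.

\subsection{Ergodic diffusion process}

We observe $(X_{t_j})_{j=0}^n$ from the $d$-dimensional equation $dX_t=a_0(X_t)dt+b_0(X_t)dw_t$. Put $B_0=b_0b_0'$ and $T_n=nh$. For coefficients $a$ and $B=B'$, let
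\[
\HH_n(\theta)=-\frac12\sumj\Big\{\log\det B_{j-1}(\theta)+\frac1hB_{j-1}(\theta)^{-1}\big[(\Delta_jX-ha_{j-1}(\theta))^{\otimes2}\big]\Big\}.
\]
Let $\HH_n^\circ$ be the same expression with $(a_0,B_0)$ in place of $(a,B)$.

\begin{ass}\label{Aerg}
\begin{itemize}
\item[(i)] The functions $a_0$ and $b_0$ are Lipschitz. The function $B_0$ is uniformly positive definite and of class $C^2$, with derivatives of polynomial growth.
\item[(ii)] $\sup_t\E|X_t|^q<\infty$ for all $q>0$. There is a probability measure $\nu$ with support $\R^d$ such that $T^{-1}\int_0^T\varphi(X_t)dt\cip\int\varphi\,d\nu$ as $T\to\infty$, for all bounded continuous $\varphi$.
\item[(iii)] $\|a(x,\cdot)\|+\|B(x,\cdot)\|\le C(1+|x|)^C$, and $\mathrm{Re}\,B$ is uniformly positive definite on $\R^d\times\bar U$.
\item[(iv)] $T_n\to\infty$ and $nh^2=O(1)$. Moreover, either $T_n=c_2n^\tau$ for some $\tau\in(0,1/2]$, or $\Theta=\Theta_1\times\Theta_2$ with $B$ depending only on $\theta_1$ and $a$ only on $\theta_2$.
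\end{itemize}
\end{ass}

\begin{thm}\label{erg}
Under Assumption \ref{Aerg}, the hypotheses of Theorem \ref{suff} hold, with a smaller $\delta$, for $(r_{1,n},r_{2,n})=(n,T_n)$ and
\[
\kappa_1(\theta)=\int|B(x,\theta)-B_0(x)|^2\nu(dx),\qquad\kappa_2(\theta)=\int|a(x,\theta)-a_0(x)|^2\nu(dx).
\]
In particular, \eqref{expansion} and \eqref{schwarz} hold whenever at least one $\theta\in\Theta$ gives the true coefficients.
\end{thm}

For separate parameters, the penalty in \eqref{schwarz} is
\[
2\lambda_1\log n+2\lambda_2\log T_n-2(m_1-1)\log\log n-2(m_2-1)\log\log T_n .
\]
Compared with \cite[Theorem 4.5]{EM18}, the two identifiability conditions, exponential mixing and the bound $T_n\ge n^{\ep_0}$ are not needed, and drift and diffusion may share parameters. The price is analyticity in $\theta$ instead of four derivatives.

\subsection{Volatility-parameter estimation for continuous semimartingale}

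Let $T$ be fixed and $h=T/n$. We observe $(X_{t_j},Y_{t_j})_{j=0}^n$, where $X$ is a covariate process and $dY_t=b_tdt+\sigma_tdw_t$. Put $\Sigma_t=\sigma_t\sigma_t'$. For a coefficient $S=S'$, let
\[
\HH_n(\theta)=-\frac12\sumj\Big\{\log\det S_{j-1}(\theta)+\frac1hS_{j-1}(\theta)^{-1}\big[(\Delta_jY)^{\otimes2}\big]\Big\}.
\]
Let $\HH_n^\circ$ be the same expression with $\Sigma_{j-1}$ in place of $S_{j-1}(\theta)$.

\begin{ass}\label{Avol}
\begin{itemize}
\item[(i)] The processes $X$ and $\sigma$ are continuous and adapted, $b$ is progressively measurable, and $\Sigma_t$ is positive definite for all $t$.
\item[(ii)] $\sup_t\E(|b_t|^8+|\sigma_t|^8)<\infty$ and $\E|\Sigma_t-\Sigma_s|^4\le C|t-s|^2$.
\item[(iii)] $S(x,\theta)$ is positive definite for all $x$ and all $\theta\in\Theta$.
\end{itemize}
\end{ass}

\begin{thm}\label{vola}
Let Assumption \ref{Avol} hold, and take $K=1$, $r_{1,n}=n$ and
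\[
\kappa(\theta)=\int_0^T|S(X_t,\theta)-\Sigma_t|^2dt .
\]
Then the conclusions {\rm(ii)} and {\rm(iii)} of both Theorem \ref{main} and Theorem \ref{suff} hold, with $\xi_n$ and $G$ given in \eqref{voldec}. In particular, on $\Omega^*$,
\[
-2\log f_n=-2\HH_n(\tes)+2\lambda\log n-2(m-1)\log\log n+O_p(1),
\]
where $(\lambda,m)$ is the random real log canonical threshold of $\kappa$ on $\Theta$, with its multiplicity.
\end{thm}

Here $\Omega^*$ is the event that the model reproduces the volatility along the realized path. Nothing like the non-degeneracy condition [H2] of \cite{UY13} is assumed.

\section{Model-selection consistency}\label{s5}

Consider finitely many candidates, indexed by $i$, with fixed positive prior probabilities. Suppose that each of them falls under Theorem \ref{suff}, \ref{erg} or \ref{vola}, with power rates and a common $\HH_n^\circ$. Let $\mathfrak M=\{i:\Theta_i^*\ne\emptyset\}$ be the random set of correct candidates, and suppose that it is a.s.\ non-empty. Let $\mathfrak M^*$ be the set of $i\in\mathfrak M$ which minimize $(\lambda_i,-m_i)$ in the lexicographic order.

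\begin{thm}\label{select}
The following hold with probability tending to one.
\begin{itemize}
\item[(i)] Every candidate with the largest posterior probability, and every candidate with the smallest $\vq$, belongs to $\mathfrak M^*$.
\item[(ii)] For given constants $d_i\ge0$, every minimizer of $-2\HH_{i,n}(\hat\theta_{i,n})+d_i\log n$ belongs to $\mathfrak M$ and minimizes $d_i$ over $\mathfrak M$.
\end{itemize}
\end{thm}

No nesting of the candidates is required. By (ii), the ordinary BIC still finds a correct model with the smallest nominal penalty. By (i), this need not be the model favored by the Bayes factor.

\section{Examples}\label{s6}

\subsection{Log-linear volatility}

Let $S(x,\theta)=\exp(x'\theta)$ and $\Sigma_t=S(X_t,\theta_0)$, where $\theta_0$ is an interior point. This is the model of \cite[Theorem 4.11]{EM18}. We keep the moment and boundedness conditions of that theorem, which give Assumption \ref{Avol} for a continuous version of $X$. We drop its condition on the smallest eigenvalue of $J=\int_0^TX_t^{\otimes2}dt$. Since $\kappa(\theta)\asymp(\theta-\theta_0)'J(\theta-\theta_0)$, we obtain
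\[
-2\log f_n=-2\HH_n(\tes)+\rank(J)\log n+O_p(1).
\]
On the event $\{\det J=0\}$ the Hessian of $\HH_n$ is singular for every $n$. There the QBIC, which is $-2\HH_n(\tes)+\log\det\{-\partial_\theta^2\HH_n(\tes)\}$, equals $-\infty$.

\subsection{A random penalty}

In the next two examples $\Theta=[-1,1]^2$. The substitution $s=\theta_1+\theta_2$, $y=\theta_1-\theta_2$ gives $4\theta_1\theta_2=s^2-y^2$. Hence, for small $\ep,\eta>0$,
\begin{equation}\label{area}
\vol\{|\theta_1\theta_2|\le\ep,\ |\theta_1+\theta_2|\le\eta\}\asymp\int_0^\eta\frac{\ep\,ds}{\max(s,\sqrt\ep)}
=\begin{cases}\eta\sqrt\ep,&\eta\le\sqrt\ep,\\ \ep\{1+\log(\eta/\sqrt\ep)\},&\eta>\sqrt\ep.\end{cases}
\end{equation}

Let $T=1$, $Y=w$, and $X_t=\max(W_t-1,0)$ for a second Wiener process $W$. Take
\[
S(x,\theta)=\exp\{\theta_1\theta_2+(\theta_1+\theta_2)x\}.
\]
On $A=\{\max_{t\le1}W_t\le1\}$ we have $\kappa\asymp(\theta_1\theta_2)^2$, so that $(\lambda,m)=(1/2,2)$. Off $A$, the functions $1$ and $X$ are linearly independent, so $\kappa\asymp(\theta_1\theta_2)^2+(\theta_1+\theta_2)^2$. Then \eqref{area} gives $(\lambda,m)=(3/4,1)$. Thus
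\[
-2\log f_n=-2\HH_n(\tes)+(\log n-2\log\log n)1_A+\tfrac32(\log n)1_{A^c}+O_p(1).
\]
Since $0<\pr(A)<1$, no deterministic penalty has $O_p(1)$ error.

\subsection{A penalty which is nonlinear in the design}

Let the true process be $dX_t=-3X_tdt+dw_t$ with $X_0=0$, and let $T_n=n^\tau$. Take
\[
a(x,\theta)=-(3+\theta_1+\theta_2)x,\qquad B(x,\theta)=1+\theta_1^2\theta_2^2 .
\]
Then $\kappa_1=(\theta_1\theta_2)^4$ and $\kappa_2=(\theta_1+\theta_2)^2/6$. Formula \eqref{area} with $\ep=n^{-1/4}$ and $\eta=n^{-\tau/2}$ yields
\[
-2\log f_n=-2\HH_n(\tes)+O_p(1)+
\begin{cases}\frac12\log n-2\log\log n,&0<\tau<1/4,\\[1mm] \frac14\log n+\log T_n,&1/4\le\tau\le1/2.\end{cases}
\]
So no penalty $p_1\log n+p_2\log T_n$ with fixed real $p_1,p_2$ is correct for all designs, even to leading order.

\section{Proofs}\label{s7}

Let $I=[0,1]^p$, $\R_+=[0,\infty)$ and $\one=(1,\dots,1)'$. Vague convergence refers to continuous test functions with compact support. Sections \ref{s71} and \ref{s72} are deterministic.

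\subsection{Monomial integrals with several rates}\label{s71}

Let $a_1,\dots,a_K\in\N_0^p\setminus\{0\}$, $b\in\N_0^p$ and $\tau_1,\dots,\tau_K>0$; we allow $K=0$. Put $\gamma=b+\one$ and consider the linear program
\begin{equation}\label{LP}
\lambda=\min\{\gamma\cdot x:\ x\in\R_+^p,\ a_k\cdot x\ge\tau_k\text{ for all }k\}.
\end{equation}
Its set of minimizers $F$ is a compact polytope of some dimension $d\le p-1$. For $L\ge1$, let $\chi_L$ be the image of the measure $L^{-d}e^{\lambda L}u^bdu$ on $I$ under
\[
u\mapsto(u,t)\in I\times\R_+^K,\qquad t_k=e^{L\tau_k}u^{a_k}.
\]

\begin{lem}\label{mono}
As $L\to\infty$, $\chi_L$ converges vaguely to a Radon measure $\chi$, and $\chi(\max_kt_k<\ep)>0$ for every $\ep>0$. There are constants $C,D$ such that $\chi_L(\max_kt_k\le s)\le Cs^D$ for all $L,s\ge1$.
\end{lem}

\begin{proof}
Write the constraints as $\sn_j\cdot x\ge s_j$ for $j\le p+K$, the first $p$ being $x_j\ge0$. Note that $\sn_j\cdot\one\ge1$. With $u_i=e^{-x_i}$ we have $u^bdu=e^{-\gamma\cdot x}dx$, and the $j$th coordinate of $(u,t)$ is $\exp\{-(\sn_j\cdot x-Ls_j)\}$.

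Let $J$ be the set of constraints which are equalities on all of $F$. The others are strict on the relative interior of $F$. Let $V$ be the orthogonal complement of the direction space of $\aff F$. It contains $\gamma$ and every $\sn_j$ with $j\in J$. Write $x=Lz+y$ with $z\in\aff F$ and $y\in V$. Then
\begin{equation}\label{cov}
L^{-d}e^{\lambda L}e^{-\gamma\cdot x}dx=e^{-\gamma\cdot y}dz\,dy,\qquad
\sn_j\cdot x-Ls_j=L(\sn_j\cdot z-s_j)+\sn_j\cdot y,
\end{equation}
where $dz$ is a unit mass if $d=0$. For $j\in J$ the last expression equals $\sn_j\cdot y$.

We first find a dominating function. Let $\mathcal C=\{y\in V:\sn_j\cdot y\ge0\text{ for }j\in J\}$. Suppose that $0\ne y\in\mathcal C$ and that $z$ lies in the relative interior of $F$. For small $\eta>0$ the point $z+\eta y$ is feasible and outside $F$, so $\gamma\cdot y>0$. By compactness, $\gamma\cdot y\ge\ep_0|y|$ on $\mathcal C$ for some $\ep_0>0$.

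Now let $x\in\R_+^p$ satisfy $\max_kt_k\le e^R$, where $R\ge0$. Then $\sn_j\cdot y\ge-R$ for $j\in J$. Hence $y+R\one_V\in\mathcal C$, where $\one_V$ is the projection of $\one$ onto $V$, and therefore
\[
\gamma\cdot y\ge\ep_0|y|-DR
\]
for a constant $D$. Also $|x|\le\gamma\cdot x=L\lambda+\gamma\cdot y$, which gives $|z|\le C(1+|y|)$. So on this set the density in \eqref{cov} is at most
\[
e^{DR}e^{-\ep_0|y|}1\{|z|\le C(1+|y|)\}.
\]
This function is integrable and does not depend on $L$. The growth bound follows.

Let $\Psi$ be continuous with compact support, and consider the integrand $\Psi(u,t)1\{x\in\R_+^p\}$ for fixed $(z,y)$. If $z\in\aff F\setminus F$, then $z$ is infeasible, because $\gamma\cdot z=\lambda$. Some $\sn_j\cdot x-Ls_j$ then tends to $-\infty$, and the integrand vanishes for large $L$. If $z$ lies in the relative interior of $F$, then $(u,t)\to\zeta(y)$, where $\zeta_j(y)=e^{-\sn_j\cdot y}$ for $j\in J$ and $\zeta_j(y)=0$ otherwise. The relative boundary of $F$ is null. By dominated convergence,
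\begin{equation}\label{chi}
\int\Psi\,d\chi_L\to\vol_d(F)\int_V\Psi(\zeta(y))\,1\{y_j\ge0\text{ for }j\in J,\ j\le p\}\,e^{-\gamma\cdot y}dy=:\int\Psi\,d\chi .
\end{equation}
Finally, for each $R\ge0$ the open set $\{y\in V:\sn_j\cdot y>R\text{ for }j\in J\}$ contains $(R+1)\one_V$. This gives the positivity.
\end{proof}

\subsection{Proof of Theorem \ref{volume}}\label{s72}

We use Hironaka's theorem \cite{Hir64} in the following form; see \cite[Theorem 2.2 and Corollary 2.3]{Lin17}. \emph{Let $F_1,\dots,F_l$ be real analytic near a point of $\R^p$, none of them identically zero. Then there are a neighborhood $W$ of the point, a $p$-dimensional real analytic manifold $\mathcal M$ and a proper analytic map $g:\mathcal M\to W$ with two properties. First, $g$ is an isomorphism over the complement of $\{F_1\cdots F_l=0\}$. Second, each point of $\mathcal M$ is the origin of local coordinates in which every $F_j\circ g$, and the Jacobian determinant of $g$, is a monomial times a non-vanishing analytic function.}

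If some $\kappa_k$ vanishes identically on $\Theta$, then so do $\xi_k$ and all $G_{kl}$. We then omit the index $k$ from $\rho_n$ and $q_n$, and under (G) we put $(\lambda_k,m_k)=(0,1)$.

\begin{prop}\label{geom}
There are a compact metric space $\mcz$, a continuous surjection $g:\mcz\to\Theta$ and a measure $\tilde\Pi$ on $\mcz$ with image $\Pi$, such that the following hold.
\begin{itemize}
\item[(a)] Let $w$ be one of the functions $\sqrt{\kappa_k}$ or $\sqrt{\kappa_k\kappa_l}$. If $f\in\mca$ and $f\prec w$, then $f\circ g=\bar f\cdot(w\circ g)$ for a continuous function $\bar f$. The set of all $\bar f$ with $\|f\|\le1$ is bounded and equicontinuous. In particular, for a constant $C$ independent of $f$,
\begin{equation}\label{division}
f\in\mca,\quad f\prec w\qquad\Longrightarrow\qquad|f|\le C\|f\|\,w\ \text{ on }\Theta .
\end{equation}
\item[(b)] If $\Theta^*\ne\emptyset$, there is a sequence $v_n$ of the form stated in Theorem \ref{volume} such that
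\begin{equation}\label{growth}
\Pi(\rho_n\le1)\ge C^{-1}v_n,\qquad\Pi(\rho_n\le s)\le Cs^Dv_n\quad(s\ge1)
\end{equation}
for all $n$ and some constants $C,D$.
\item[(c)] If $\Theta^*\ne\emptyset$, the image $\mu_n$ of $\tilde\Pi/v_n$ under $z\mapsto\big(z,(r_{k,n}\kappa_k(g(z)))_k\big)$ converges vaguely on $\mcz\times\R_+^K$ to a Radon measure $\mu$, and $\mu(\sum_kt_k\le1)>0$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Charts.} Let $\mathbb D=\{u\in\mathbb C^p:\max_i|u_i|\le2\}$. We construct finitely many maps $g_\alpha$, holomorphic near $\mathbb D$, with $g_\alpha(\mathbb D)\subset U$ and $g_\alpha(I)\subset\Theta$. They come with $a_{\alpha k},b_\alpha\in\N_0^p$ and with continuous functions $e_{\alpha k}>0$ and $\phi_\alpha\ge0$ on $I$, such that for all Borel $\Psi\ge0$,
\begin{gather}
\kappa_k(g_\alpha(u))=e_{\alpha k}(u)u^{a_{\alpha k}}\quad(u\in I),\qquad
\int_\Theta\Psi\,d\theta=\sum_\alpha\int_I\Psi(g_\alpha(u))\phi_\alpha(u)u^{b_\alpha}du,\label{chart1}\\
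\int_I\Psi(g_\alpha(u))u^{b_\alpha}du\le C\int_\Theta\Psi\,d\theta .\label{chart2}
\end{gather}

At each point of $\Theta$, apply Hironaka's theorem to the $\kappa_k$ and to the non-zero polynomials defining $\Theta$, with $W\subset U$. Choose finitely many of the sets $W$ covering $\Theta$, and a continuous partition of unity on $\Theta$ with compact supports in them. The inverse image of each support is compact. So it is covered by finitely many coordinate cubes, and we take a second partition of unity subordinate to these. By choosing the cubes small and dilating the coordinates, we may assume that each cube is $(-1,1)^p$, that the non-vanishing factors have no zero on its closure, and that the map extends holomorphically near $\mathbb D$ with values in $U$.

Split each cube into its $2^p$ open orthants. On each of them every defining polynomial has a constant non-zero sign, so the orthant is mapped either into $\Theta$ or into its complement. Keep the former orthants and reflect them onto $I$. The maps are injective on the open orthants, and each resolution is an isomorphism over the complement of a null set. The change of variables formula now gives \eqref{chart1} and \eqref{chart2}. Under (G) we carry out this construction on each factor $\Theta_k$, with $\delta/K$ in place of $\delta$, and take products of the charts.

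Let $\mcz$ be the disjoint union of one copy of $I$ for each $\alpha$. On the $\alpha$th copy put $g=g_\alpha$ and $\tilde\Pi(du)=\pi(g_\alpha(u))\phi_\alpha(u)u^{b_\alpha}du$. The set $g(\mcz)$ is compact and has full measure in the convex body $\Theta$, so it equals $\Theta$.

\emph{Proof of} (a). On a chart, $w\circ g_\alpha=e(u)u^\beta$ with $e$ continuous and positive and $\beta\in\frac12\N_0^p$. If $f\prec w$, then $|f\circ g_\alpha|\le C_fu_i^{\beta_i}$ on $I$ for each $i$. Hence $\partial_i^j(f\circ g_\alpha)$ vanishes on the face $\{u_i=0\}$ of $I$ for every integer $j<\beta_i$. By the identity theorem, it vanishes on $\mathbb D\cap\{u_i=0\}$. The Taylor series therefore shows that $f\circ g_\alpha=u^{\lceil\beta\rceil}\tilde f$ with $\tilde f$ holomorphic near $\mathbb D$.

On the torus $|u_1|=\dots=|u_p|=2$ we have $|\tilde f|\le\|f\|$. By the maximum principle this holds on $\mathbb D$. By Cauchy's estimate, the first derivatives of $\tilde f$ are bounded by $\|f\|$ on $I$. So $\bar f=\tilde f\,u^{\lceil\beta\rceil-\beta}/e$ has the stated properties. Surjectivity of $g$ gives \eqref{division}.

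\emph{Proof of} (b) \emph{and} (c) \emph{under} (P). Absorb $c_k$ into $e_{\alpha k}$ and put $L=\log n$. Call $\alpha$ active if $a_{\alpha k}\ne0$ for all $k$. A chart containing a preimage of a point of $\Theta^*$ is active. For active $\alpha$, let $\lambda_\alpha$, $d_\alpha$ and $\chi_{\alpha,L}$ be the objects of Section \ref{s71}. Define
\begin{equation}\label{lambda}
\lambda=\min_{\alpha\text{ active}}\lambda_\alpha,\qquad m=1+\max\{d_\alpha:\alpha\text{ active},\ \lambda_\alpha=\lambda\}.
\end{equation}
On an active chart, $\mu_n$ is the image of
\[
\frac{n^{-\lambda_\alpha}(\log n)^{d_\alpha}}{v_n}\,\pi(g_\alpha(u))\,\phi_\alpha(u)\,\chi_{\alpha,L}(du,dt)
\]
under the homeomorphism $(u,t)\mapsto(u,(e_{\alpha k}(u)t_k)_k)$. The first factor tends to $0$ or $1$. So Lemma \ref{mono} gives vague convergence and the upper bound in \eqref{growth} on this chart.

On an inactive chart, $\rho_n\circ g_\alpha\ge\ep n^{\tau_*}$ for some $\ep>0$, where $\tau_*=\min_k\tau_k$. Such a chart gives no mass to a fixed compact set when $n$ is large. It contributes to $\Pi(\rho_n\le s)$ only if $s\ge\ep n^{\tau_*}$, and in that case $1\le(s/\ep)^{\lambda/\tau_*}v_n$. This proves the upper bound and the vague convergence.

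Take $\alpha$ with $(\lambda_\alpha,d_\alpha)=(\lambda,m-1)$, and fix $s>0$. By \eqref{chart2}, for a sufficiently small $\ep>0$,
\[
\liminf_n\frac{\Pi(\rho_n\le s)}{v_n}\ge C^{-1}\liminf_{L\to\infty}\chi_{\alpha,L}\big(\max_kt_k<\ep\big)>0 .
\]
Also $\Pi(\rho_n\le1)>0$ for each $n$, since $\rho_n$ is continuous and has a zero. This gives the lower bound in \eqref{growth}. As $\{\sum_kt_k\le1\}$ is compact, its $\mu$-measure is at least $\limsup_n\Pi(\rho_n\le1)/v_n>0$.

\emph{Proof of} (b) \emph{and} (c) \emph{under} (G). Apply the preceding argument to each factor, with Lebesgue measure, one function $\kappa_k$, $\tau=1$ and $L=\log r_{k,n}$. Then $\mu_n$ is the product of the resulting measures, multiplied by the continuous positive function $\pi\circ g$. Vague convergence passes to products. The bounds follow from
\[
\{\max_kt_k\le s/K\}\subset\Big\{\sum_kt_k\le s\Big\}\subset\{\max_kt_k\le s\}.\qedhere
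\]
\end{proof}

Apply Proposition \ref{geom} for each $\omega\in\Omega^*$. Then $\Pi(\rho_n\le1)\asymp v_n$ by \eqref{growth}. The charts need not be measurable in $\omega$, but the exponents are, since under (P)
\[
\lambda=-\lim_n\frac{\log\Pi(\rho_n\le1)}{\log n},\qquad m-1=\lim_n\frac{\log\{n^\lambda\Pi(\rho_n\le1)\}}{\log\log n}.
\]
The same argument applies to each factor under (G). Finally, the charts do not depend on $\tau$. By duality, $\lambda_\alpha$ is the maximum of $\tau\cdot y$ over the vertices of the polytope $\{y\in\R_+^K:\sum_ky_ka_{\alpha k}\le b_\alpha+\one\}$. Together with \eqref{lambda}, this proves the last assertion of Theorem \ref{volume}. \qed

\medskip

We record a consequence of \eqref{growth}. For every $\eta>0$ and $M\ge1$,
\begin{equation}\label{tail}
\sup_n\frac1{v_n}\int_{\rho_n>M}e^{-\eta\rho_n}d\Pi\le C\sum_{j\ge\lfloor M\rfloor}(j+1)^De^{-\eta j},
\end{equation}
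and the right-hand side tends to $0$ as $M\to\infty$.

\subsection{Proof of Theorem \ref{main}}

(i) Fix $\omega\in\Omega^*$ at which Assumption \ref{Alaq}(ii) holds. The matrix $(G_{kl}(\theta))$ is positive semidefinite with $G_{kk}\le\kappa_k/c$. Hence $G_{kl}\prec\sqrt{\kappa_k\kappa_l}$, and Proposition \ref{geom}(a) provides continuous functions $\bar\xi_k$ and $\bar G_{kl}$. The eigenvalues of $(\bar G_{kl})$ lie in $[c,c^{-1}]$ on the open cubes, where all $\kappa_k\circ g>0$, and hence everywhere on $\mcz$. Put
\[
\Psi_\xi(z,t)=\exp\Big\{\sum_k\sqrt{t_k}\,\bar\xi_k(z)-\frac12\sum_{k,l}\sqrt{t_kt_l}\,\bar G_{kl}(z)\Big\}.
\]
Then $Q_n(\xi):=v_n^{-1}\int e^{q_n(\theta;\xi)}\Pi(d\theta)=\int\Psi_\xi\,d\mu_n$. We claim that the limit is
\begin{equation}\label{Phi}
\Phi(\xi)=\int_{\mcz\times\R_+^K}\Psi_\xi(z,t)\,\mu(dz,dt).
\end{equation}

Let $\|\xi\|\le R$ and write $|t|_1=\sum_kt_k$. We have $\Psi_\xi\le C_R\exp(-c|t|_1/4)$. The measure $\mu$ inherits the polynomial bound in \eqref{growth}. As in \eqref{tail}, the integrals of $\Psi_\xi$ over $\{|t|_1>M\}$ with respect to $\mu_n$ and $\mu$ thus tend to $0$ as $M\to\infty$, uniformly in $n$ and $\xi$.

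Next multiply $\Psi_\xi$ by a continuous cutoff in $t$ which equals $1$ on $\{|t|_1\le M\}$. By Proposition \ref{geom}(a) and the Arzel\`a--Ascoli theorem, the resulting functions form a relatively compact set in the supremum norm. The masses $\mu_n$ of their common compact support are bounded. Hence vague convergence is uniform over these functions, and $Q_n\to\Phi$ uniformly on $\{\|\xi\|\le R\}$.

The bound on $\Psi_\xi$ shows that $\Phi$ is bounded above on this set. It is bounded below because $\Psi_\xi\ge C_R^{-1}$ on $\{|t|_1\le1\}$, which has positive $\mu$-measure.

\smallskip

(ii) The quantity $\Phi(\xi_n)=\lim_NQ_N(\xi_n)$ is a random variable. By (i), for each $R$, almost surely,
\[
1\{\|\xi_n\|\le R\}\,|Q_n(\xi_n)-\Phi(\xi_n)|\to0,\qquad\sup_n1\{\|\xi_n\|\le R\}\,|\log\Phi(\xi_n)|<\infty .
\]
Since $\|\xi_n\|=O_p(1)$, it follows that
\begin{equation}\label{QPhi}
Q_n(\xi_n)=\Phi(\xi_n)+o_p(1),\qquad\log\Phi(\xi_n)=O_p(1).
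\end{equation}
Let $\eta_{n,M}$ be the supremum in Assumption \ref{Alaq}(iii). Splitting the integrals at $\rho_n=M$ gives
\[
\Big|\frac{f_ne^{-\HH_n^\circ}}{v_n}-Q_n(\xi_n)\Big|\le(e^{\eta_{n,M}}-1)Q_n(\xi_n)+\frac1{v_n}\int_{\rho_n>M}e^{\HH_n-\HH_n^\circ}d\Pi+\frac1{v_n}\int_{\rho_n>M}e^{q_n(\theta;\xi_n)}\Pi(d\theta).
\]
For fixed $M$ the first term is $o_p(1)$. The second is controlled by Assumption \ref{Atail}. The third, multiplied by $1\{\|\xi_n\|\le R\}$, tends to $0$ a.s.\ as $M\to\infty$, uniformly in $n$, by the proof of (i). Letting $n$, $M$ and $R$ tend to infinity in this order, we see that the left-hand side is $o_p(1)$. Now \eqref{expansion} follows from \eqref{QPhi}.

\smallskip

(iii) For every $\ell$ we have $f_n\ge e^\ell\,\Pi(\HH_n\ge\ell)$, which is the first inequality. For the second, take $\ell_n=\inf_{\rho_n\le1}\HH_n$. By \eqref{division} and Assumption \ref{Alaq}, $\ell_n=\HH_n^\circ+O_p(1)$. By \eqref{growth},
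\[
-\tfrac12\vq\ge\ell_n+\log\Pi(\rho_n\le1)=\HH_n^\circ+\log v_n+O_p(1).
\]
By (ii), the right-hand side is $\log f_n+O_p(1)$. \qed

\subsection{Proof of Theorem \ref{suff}}

With the convention $0/0=0$, put
\[
C_0=\sup_{n,k}\ \sup_{\theta\in\Theta}\bigg\{\frac{|\xi_{k,n}(\theta)|}{\|\xi_{k,n}\|\sqrt{\kappa_k(\theta)}}+\frac{|G_{k,n}(\theta)-G_k(\theta)|}{\|G_{k,n}-G_k\|\,\kappa_k(\theta)}\bigg\}.
\]
This is a random variable. By \eqref{division}, whose constant does not depend on $f$, it is a.s.\ finite on all of $\Omega$. Hence
\[
R_n:=C_0\|\xi_n\|=O_p(1),\qquad\ep_n:=C_0\max_k\|G_{k,n}-G_k\|=o_p(1).
\]
Assumption \ref{Alaq}(ii) follows from $G_k\asymp\kappa_k$. By \eqref{decomp}, on the whole of $\Theta$,
\[
|\HH_n-\HH_n^\circ-q_n(\cdot\,;\xi_n)|\le\tfrac12\ep_n\rho_n,\qquad q_n(\cdot\,;\xi_n)\le R_n\sqrt{K\rho_n}-\tfrac c2\rho_n .
\]
The first bound gives Assumption \ref{Alaq}(iii). On the event $\{\ep_n\le c/2\}$, whose probability tends to one, the two bounds give
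\begin{equation}\label{global}
\HH_n-\HH_n^\circ\le R_n\sqrt{K\rho_n}-\frac c4\rho_n\le\frac{2KR_n^2}c-\frac c8\rho_n .
\end{equation}
Together with \eqref{tail}, this proves Assumption \ref{Atail}, and so (i).

At a point of $\Theta^*$ every term on the right of \eqref{decomp} vanishes. Thus $\HH_n(\tes)\ge\HH_n^\circ$ on $\Omega^*$, and (ii) follows from \eqref{global} and Theorem \ref{main}. Off $\Omega^*$ we have $\rho_n\ge(\min_kr_{k,n})\min_\Theta\sum_k\kappa_k$, and the last minimum is positive. So \eqref{global} gives (iii). \qed

\subsection{Proofs of Theorems \ref{erg} and \ref{vola}}

The first lemma supplies the relations $\prec$. It shows that one observation is controlled by the integrated discrepancy, however degenerate the latter is.

\begin{lem}\label{point}
Let $\nu$ be a finite Borel measure with full support on $E=\R^d$ or $E=[0,T]$. Let $x\mapsto f(x,\cdot)\in\mca^N$ be continuous on $E$, with $\int\|f(x,\cdot)\|^2\nu(dx)<\infty$. Put $\kappa=\int\sum_if_i(x,\cdot)^2\nu(dx)\in\mca$. Then there is a constant $C$ such that
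\[
|f(x,\theta)|\le C\|f(x,\cdot)\|\sqrt{\kappa(\theta)}\qquad\text{for all }x\in E,\ \theta\in\Theta .
\]
\end{lem}

\begin{proof}
Let $f_i^\ep\in\mca$ be the $\nu$-average of $f_i(y,\cdot)$ over $|y-x|<\ep$. By the Cauchy--Schwarz inequality, $f_i^\ep\prec\sqrt\kappa$. So \eqref{division} gives $|f_i^\ep|\le C\|f_i^\ep\|\sqrt\kappa$, where $C$ depends on neither $x$ nor $\ep$. As $\ep\to0$, we have $f_i^\ep\to f_i(x,\cdot)$ in $\mca$.
\end{proof}

For $f$ holomorphic on $U_\delta$, the mean value property gives
\begin{equation}\label{mean}
\sup_{\bar U_{\delta/2}}|f|^2\le C\int_{U_\delta}|f|^2 .
\end{equation}
Write $\|\cdot\|_q$ for the $L^q(\pr)$-norm and $\E_{j-1}$ for conditional expectation given $\mcf_{t_{j-1}}$.

\begin{lem}\label{mart}
Let $\varphi_{j-1}(z)$ be $\mcf_{t_{j-1}}$-measurable and holomorphic in $z\in U_\delta$, and let $\eta_j$ be $\mcf_{t_j}$-measurable. Suppose that $\|\varphi_{j-1}(z)\|_4$, $\|\eta_j\|_4$ and $\sqrt n\,\|\E_{j-1}\eta_j\|_4$ are bounded uniformly in $n$, $j$ and $z$. Then
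\[
\sup_{z\in\bar U_{\delta/2}}\Big|n^{-1/2}\sumj\varphi_{j-1}(z)[\eta_j]\Big|=O_p(1).
\]
\end{lem}

\begin{proof}
Split $\eta_j$ into $\eta_j-\E_{j-1}\eta_j$ and $\E_{j-1}\eta_j$. For each $z$, the first normalized sum is bounded in $L^2$ by orthogonality, and the second by the triangle inequality. The bounds are uniform in $z$. Now take expectations in \eqref{mean}.
\end{proof}

For $d\times d$ matrices put
\[
\mathsf D(S,S_0)=\log\det S-\log\det S_0+\tr(S^{-1}S_0)-d .
\]
Let $S$ be complex symmetric with $\mathrm{Re}\,S\ge\ep I_d$. Then $\mathrm{Re}(v^*Sv)\ge\ep|v|^2$, so $S^{-1}$ has operator norm at most $1/\ep$, and $\log\det S=\tr\log S$ is holomorphic. For real positive definite $S$ and $S_0$ we have $\mathsf D=\sum_i(x_i-1-\log x_i)$, where the $x_i$ are the eigenvalues of $S^{-1}S_0$. Hence, if the eigenvalues of $S$ and $S_0$ lie in $[\Lambda^{-1},\Lambda]$,
\begin{equation}\label{Dcomp}
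(C\Lambda^C)^{-1}|S-S_0|^2\le\mathsf D(S,S_0)\le C\Lambda^C|S-S_0|^2,\qquad|S^{-1}-S_0^{-1}|\le\Lambda^2|S-S_0|,
\end{equation}
with $C$ depending only on $d$.

\begin{proof}[Proof of Theorem \ref{erg}]
Assumption \ref{Aerg}(iv) gives (P) or (G). Put
\[
\tilde a=a-a_0,\qquad\eta_j'=h^{-1/2}(\Delta_jX-ha_{0,j-1}),\qquad\eta_j=(\eta_j')^{\otimes2}-B_{0,j-1}.
\]
Expanding the square in $\HH_n$ gives \eqref{decomp} with
\begin{align*}
\xi_{1,n}&=-\frac1{2\sqrt n}\sumj(B_{j-1}^{-1}-B_{0,j-1}^{-1})[\eta_j],&G_{1,n}&=\frac1n\sumj\mathsf D(B_{j-1},B_{0,j-1}),\\
\xi_{2,n}&=\frac1{\sqrt n}\sumj(B_{j-1}^{-1}\tilde a_{j-1})\cdot\eta_j',&G_{2,n}&=\frac1n\sumj B_{j-1}^{-1}[\tilde a_{j-1}^{\otimes2}].
\end{align*}
Let $G_1=\int\mathsf D(B,B_0)d\nu$ and $G_2=\int B^{-1}[\tilde a^{\otimes2}]d\nu$. All functions of $(x,z)$ appearing here are continuous, holomorphic in $z$, and of polynomial growth in $x$ uniformly in $z$. By Assumption \ref{Aerg}(ii) and truncation, $\nu$ has all moments.

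\emph{Domination.} Lemma \ref{point} gives $|B(x,\cdot)-B_0(x)|\prec\sqrt{\kappa_1}$ and $|\tilde a(x,\cdot)|\prec\sqrt{\kappa_2}$ for every $x$. The sums above are finite, so \eqref{Dcomp} yields $\xi_{k,n}\prec\sqrt{\kappa_k}$ and $G_{k,n}\prec\kappa_k$.

Let $f=B-B_0$ if $k=1$, and $f=\tilde a$ if $k=2$. For a weight $\psi(x)=C(1+|x|)^C$ we have
\[
\int\psi^{-1}|f|^2d\nu\le G_k\le\int\psi|f|^2d\nu\quad\text{on }\Theta .
\]
Square the inequality of Lemma \ref{point} for $\nu$ and integrate it against $\psi\,d\nu$. This gives $G_k\le C\kappa_k$. Square the same inequality for the measure $\psi^{-1}d\nu$ and integrate it against $d\nu$. This gives $\kappa_k\le CG_k$.

\emph{Tightness.} Write $h^{1/2}\eta_j'=M_j+N_j$, where
\[
M_j=\int_{t_{j-1}}^{t_j}b_0(X_s)dw_s,\qquad N_j=\int_{t_{j-1}}^{t_j}\{a_0(X_s)-a_{0,j-1}\}ds .
\]
The Burkholder inequality and the Lipschitz property give $\|M_j\|_8\le Ch^{1/2}$ and $\|N_j\|_8\le Ch^{3/2}$. It\^o's formula for $B_0(X)$ gives $\|h^{-1}\E_{j-1}M_j^{\otimes2}-B_{0,j-1}\|_4\le Ch$. So $\eta_j$ and $\eta_j'$ are bounded in $L^4$, and their conditional means are $O(h)=O(n^{-1/2})$ in $L^4$. By Lemma \ref{mart}, $\|\xi_n\|=O_p(1)$ on $\bar U_{\delta/2}$.

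\emph{Convergence.} For continuous $\varphi$ with compact support, $n^{-1}\sum_j\varphi(X_{t_{j-1}})\to\int\varphi\,d\nu$ in $L^2$. This follows from ergodicity, uniform continuity and the bound $\E|X_t-X_s|^2\le C|t-s|$ for $|t-s|\le1$. The moment bounds extend it to continuous $\varphi$ of polynomial growth. Thus $\E|G_{k,n}(z)-G_k(z)|^2\to0$ for each $z\in U_\delta$, and these expectations are uniformly bounded. By \eqref{mean} and dominated convergence, $\|G_{k,n}-G_k\|\cip0$ on $\bar U_{\delta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vola}]
Put $\eta_j=h^{-1}(\Delta_jY)^{\otimes2}-\Sigma_{j-1}$. Then \eqref{decomp} holds with $K=1$ and $G_{1,n}=n^{-1}\sum_j\mathsf D(S_{j-1},\Sigma_{j-1})$, where we set
\begin{equation}\label{voldec}
\xi_n=-\frac1{2\sqrt n}\sumj(S_{j-1}^{-1}-\Sigma_{j-1}^{-1})[\eta_j],\qquad G=\frac1T\int_0^T\mathsf D(S(X_t,\cdot),\Sigma_t)\,dt .
\end{equation}

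Let $\Omega_R$ be the event that $|X_t|\le R$ and the eigenvalues of $\Sigma_t$ lie in $[R^{-1},R]$ for all $t\le T$. By continuity, $\pr(\Omega_R)\to1$ as $R\to\infty$. The conclusions are statements in probability about quantities which do not depend on $\delta$. It therefore suffices to check the hypotheses of Theorem \ref{suff} on each $\Omega_R$. We decrease $\delta$ so that $\mathrm{Re}\,S$ is uniformly positive definite on $\{|x|\le R\}\times\bar U_\delta$.

For each $\omega\in\Omega_R$, apply Lemma \ref{point} to $f(t,\cdot)=S(X_t,\cdot)-\Sigma_t$ and Lebesgue measure on $[0,T]$. It gives $|f(t,\cdot)|\prec\sqrt\kappa$ for every $t$. By \eqref{Dcomp} we obtain $\xi_n\prec\sqrt\kappa$, $G_{1,n}\prec\kappa$ and $G\asymp\kappa$. Moreover $\|G_{1,n}-G\|\to0$, because $G_{1,n}$ is a Riemann sum of a continuous $\mca$-valued function.

It remains to bound $\|\xi_n\|$, which we do under $\pr$. Write $\Delta_jY=M_j+N_j$, where $M_j$ is the stochastic integral. Then $\|M_j\|_8\le Ch^{1/2}$ and $\|N_j\|_8\le Ch$. Also
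\[
\|h^{-1}\E_{j-1}M_j^{\otimes2}-\Sigma_{j-1}\|_4\le\frac1h\int_{t_{j-1}}^{t_j}\|\Sigma_s-\Sigma_{j-1}\|_4\,ds\le Ch^{1/2}.
\]
Hence $\|\eta_j\|_4\le C$ and $\|\E_{j-1}\eta_j\|_4\le Cn^{-1/2}$. Let $\varphi_{j-1}$ equal $S_{j-1}^{-1}-\Sigma_{j-1}^{-1}$ if the bounds defining $\Omega_R$ hold at time $t_{j-1}$, and $0$ otherwise. It is bounded and $\mcf_{t_{j-1}}$-measurable, so Lemma \ref{mart} applies. On $\Omega_R$ the resulting normalized sum is $-2\xi_n$.
\end{proof}

\subsection{Proof of Theorem \ref{select}}

On the event $\{i\in\mathfrak M\}$, Theorem \ref{main} shows that both $-2\log f_{i,n}$ and $\vq^{(i)}$ equal
\[
-2\HH_n^\circ+2\lambda_i\log n-2(m_i-1)\log\log n+O_p(1).
\]
By Theorem \ref{suff}(ii), the criterion in (ii) equals $-2\HH_n^\circ+d_i\log n+O_p(1)$ on this event.

On $\{i\notin\mathfrak M\}$, all three quantities are at least $-2\HH_{i,n}(\hat\theta_{i,n})$. By Theorem \ref{suff}(iii) with $s_n=\log n$, we have $\{-2\HH_{i,n}(\hat\theta_{i,n})+2\HH_n^\circ\}/\log n\cip\infty$ there.

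Consequently, on the event that $i$ is optimal in the stated sense and $i'$ is not, the criterion of $i'$ minus that of $i$ tends to $+\infty$ in probability. The prior model probabilities only add constants, and there are finitely many pairs $(i,i')$. \qed

\end{document}
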